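\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[square,numbers]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\rt}{\operatorname{rt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SWAP}{\mathrm{SWAP}}
\newcommand{\CZ}{\mathrm{CZ}}

\title{Routing Any Permutation on a Line of Qubits\\ as Fast as a Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the 1970s it has been known that $n$ items on a line can be put in any order by $n$ layers of adjacent swaps, and that this is essentially tight.
In 2005, Raussendorf found that one particular permutation of $n$ qubits, the \emph{reversal}, can be done three times faster by nearest-neighbor quantum interactions.
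In 2021, Bapat et al.\ used fast reversals to route an arbitrary permutation in time about $0.966\,n$, where a swap takes unit time, and left open how much of the factor of three is available in general.
We show that all of it is: every permutation can be routed exactly, without ancillas, in time $n/3+O(n^{2/3})$.
The speedup holds for each permutation individually, and up to lower-order terms our circuit is optimal for that permutation among circuits built from layers of controlled-phase gates.
With reversals as the only operation, the same algorithm takes time $2n/3+O(n^{2/3})$, which is asymptotically optimal for reversals of length $o(n)$.
Finally, if a permutation moves $o(\sqrt n)$ qubits and its largest displacement is $d$, then the optimal time over all nearest-neighbor Hamiltonians, with vanishing error, is $d/(3\pi)+o(n)$.
\end{abstract}

\section{Introduction}

Half a century ago, Habermann~\cite{Hab72} showed that odd--even transposition sort orders $n$ items on a line with $n$ layers of disjoint adjacent swaps.
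An item that crosses the whole line needs $n-1$ layers, so little can be gained classically.
Alon, Chung, and Graham~\cite{ACG94} extended the question to arbitrary graphs.
It has since become a basic task in quantum computing, where qubits must be brought together before they can interact.

Swaps, however, do not make full use of quantum hardware.
With the same interaction strength, a controlled-Z gate takes a third of the time of a swap~\cite{VHC02}, and controlled-Z gates on adjacent edges can run simultaneously.
Raussendorf~\cite{Rau05} showed that $n+1$ layers of these gates, alternated with single-qubit gates, reverse a line of $n$ qubits; see also Fitzsimons and Twamley~\cite{FT06}.
Measured in swaps, this takes time $(n+1)/3$.
Bapat, Schoute, Gorshkov, and Childs~\cite{BSGC22} matched this time with a time-independent Hamiltonian, and proved that no protocol is asymptotically faster by more than a factor of $1.502$.

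\bigskip
For general permutations progress has been slower.
Kutin, Moulton, and Smithline~\cite{KMS07} gave CNOT circuits of depth $3n$, which take the same time as odd--even sort.
The first worst-case advantage over swaps was obtained by Bapat, Childs, Gorshkov, King, Schoute, and Shastri~\cite{BCGKSS21}, who treated routing as a parallel version of sorting by length-weighted reversals.
Their algorithms take time $(1-\epsilon)n$ in the worst case, with $\epsilon\approx0.034$, time $2n/3+o(n)$ on average, and time $n/3+O(k^2)$ when only $k$ qubits move.
To our knowledge these are the best published bounds.
The same authors exhibited graphs on which reversals give the full factor of three, and graphs on which they give nothing, and asked where the path lies between these extremes.

\bigskip
Here we show that the full factor of three is attained on the path, for every permutation, provided that Raussendorf's circuit may be stopped partway instead of being used only to complete reversals.
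The same algorithm also improves all three of the bounds above when it is restricted to complete reversals or to sparse permutations, as appropriate: $2n/3$ becomes a worst-case bound for reversals, and the sparse case is determined asymptotically.

\subsection{Basic definitions and notation}

The qubits occupy positions $1,\dots,n$, and there are no ancillas or measurements.
We call the content of a qubit a \emph{token}.
For a permutation $\sigma$, the token that starts at position $i$ has \emph{destination} $\sigma(i)$, and $P_\sigma$ is the unitary that takes every token to its destination.
We write $X_j,Y_j,Z_j$ for the Pauli operators at position $j$.

We use the model of~\cite{BCGKSS21}.
A \emph{protocol} is an evolution under a time-dependent Hamiltonian $\sum_j H_j(t)$, interspersed with single-qubit gates that take no time.
Each $H_j(t)$ acts on positions $j$ and $j+1$, and after a single-qubit change of basis it has the form $\mu_1XX+\mu_2YY+\mu_3ZZ$ with $|\mu_1|+|\mu_2|+|\mu_3|\le 3\pi/4$.
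With this normalization a swap takes time $1$.
A protocol \emph{routes} $\sigma$ \emph{with error} $\varepsilon$ if its unitary is within $\varepsilon$ of $P_\sigma$ in operator norm, up to a global phase.
When no error is mentioned, it is zero.

\begin{center}
\fbox{\parbox{0.9\linewidth}{\textsc{Quantum Routing on a Path}\\
\textbf{Input:} A permutation $\sigma$ of $\{1,\dots,n\}$.\\
\textbf{Output:} A protocol that routes $\sigma$.\\
\textbf{Measure:} The duration of the protocol.}}
\end{center}

Three restricted kinds of protocol will appear.
A \emph{swap circuit} consists of layers of disjoint adjacent swaps, and $\rt(\sigma)\le n$ is the least number of layers that routes $\sigma$.

A \emph{round} is a product of diagonal two-qubit gates on any set of edges of the path.
Up to single-qubit gates, each of these is $e^{i\theta ZZ}$ with $|\theta|\le\pi/4$.
They commute, so a round can be done in time $1/3$, and we always charge it that much.
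A \emph{layered circuit} of \emph{depth} $T$ consists of $T$ rounds, with arbitrary single-qubit gates before, between, and after them.
A layer of swaps is a layered circuit of depth $3$.

A \emph{reversal} of length $\ell$ inverts the order of $\ell$ consecutive tokens.
In a \emph{reversal schedule} these are the only operations, and reversals on disjoint intervals may run at the same time.
As in~\cite{BCGKSS21}, a reversal is charged the duration of the protocol of~\cite{BSGC22}.
We use only that this lies between $\ell/3$ and $(\ell+1)/3$.

\begin{remark}\label{rem:local}
By odd--even sort, the tokens within disjoint intervals of at most $\ell$ positions can be permuted arbitrarily in time $\ell$.
This holds for swap circuits, layered circuits, and reversal schedules alike.
\end{remark}

\subsection{The span of a permutation}

Fix a \emph{threshold} $y\in\{0,\dots,n\}$.
A token is \emph{low} if its destination is at most $y$, and \emph{high} otherwise.
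For $x\in\{0,\dots,n\}$, let
\[
a(x,y)=|\{i\le x:\sigma(i)>y\}|,\qquad b(x,y)=|\{i>x:\sigma(i)\le y\}|
\]
count the high tokens to the left of the cut at $x$, and the low tokens to its right.
Counting the low tokens on the left in two ways gives $b-a=y-x$.

\begin{definition}
The \emph{span} $\Delta=\Delta(\sigma)$ is the maximum of $a(x,y)+b(x,y)$ over the pairs $(x,y)$ for which both terms are positive.
\end{definition}

We assume throughout that $\sigma$ is not the identity, so that $2\le\Delta\le n$.
The reversal of the whole line has span $n$.
The next lemma compares the span with two more familiar quantities.

\begin{lemma}\label{lem:span}
We have $|\sigma(i)-i|<\Delta$ for every $i$, and $\Delta\le\rt(\sigma)+1$.
\end{lemma}
\begin{proof}
If $\sigma(i)>i$, take $x=i$ and $y=\sigma(i)-1$.
Then $1\le a\le b$ and $a+b\ge 2+y-x>\sigma(i)-i$.
The case $\sigma(i)<i$ is symmetric.

For the second claim, fix $(x,y)$ with $a,b\ge1$ and a swap circuit with $T$ layers.
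Let $\phi$ be the current number of high tokens left of a cut $c$ plus the number of low tokens right of it, starting from $c=x$.
Moving $c$ by one changes $\phi$ by one, and a layer with no swap across $c$ leaves $\phi$ unchanged.
For each layer move $c$ by one, toward $y$ if $c\ne y$.
The layer cannot swap across both the old and the new cut, so by moving either before or after the layer we lose at most one from $\phi$.
At the end $\phi=|c-y|\le\max(1,|x-y|-T)$, and also $\phi\ge a+b-T$.
Since $a+b\ge|x-y|+2$, it follows that $T\ge a+b-1$.
\end{proof}

\subsection{Overview}

Our main result determines the layered depth of every permutation up to a lower-order term.

\begin{theorem}\label{thm:main}
Every permutation $\sigma$ is routed by a layered circuit of depth $\Delta+O(\Delta^{2/3})$, and by none of depth less than $\Delta$.
In particular, $\sigma$ can be routed in time
\[
\rt(\sigma)/3+O(\rt(\sigma)^{2/3})\;\le\; n/3+O(n^{2/3}).
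\]
\end{theorem}

The second result concerns reversals used as black boxes.

\begin{theorem}\label{thm:rev}
Every permutation is routed in time $2\Delta/3+O(\Delta^{2/3})$ by a reversal schedule whose reversals have length $O(\Delta^{1/3})$.
If only reversals of length $o(n)$ are allowed, then some permutation needs time $(2/3-o(1))n$.
\end{theorem}

When few tokens move, continuous time does better than any layered circuit, and we can match a lower bound that holds for all protocols.

\begin{theorem}\label{thm:sparse}
Suppose that $\sigma$ moves $k=o(\sqrt n)$ tokens, and let $d=\max_i|\sigma(i)-i|$.
Then $\sigma$ can be routed with error $o(1)$ in time $d/(3\pi)+o(n)$, and every protocol that routes it with error $o(1)$ takes time at least $d/(3\pi)-o(n)$.
\end{theorem}

One algorithm gives all three upper bounds.
Its basic step exchanges many pairs of distant tokens at once.
We carry the two tokens of each pair to their midpoint, swap them there, and run the transport backwards.
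The transport is allowed to scramble everything else, because the second half of the step undoes the damage.
Meeting in the middle and then undoing is an old idea, used for one pair in~\cite{KMS07} and for sparse permutations in~\cite{BCGKSS21}.
What we need in addition is a transport that carries almost half of all tokens in each direction at full speed, and a way of sorting that keeps it full.

Section~\ref{sec:automaton} extracts such a transport from Raussendorf's circuit.
Section~\ref{sec:conveyors} states the property that we require of it, gives two more transports, and derives the basic step.
Section~\ref{sec:sorting} is purely combinatorial, and bounds the number of steps that are needed.
The pieces are assembled in Section~\ref{sec:algorithm}, and Section~\ref{sec:lower} proves the lower bounds.

\section{Raussendorf's automaton}
\label{sec:automaton}

On a line of $N$ qubits, let $W$ be the unitary that applies $\CZ$ to every edge and then a Hadamard gate to every qubit.
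Both $W$ and $W^\dagger$ have depth one.
Raussendorf's reversal is, up to single-qubit gates, $W^{N+1}$.
We will use smaller powers.
From the action of the two gates on Pauli operators,
\[
WZ_jW^\dagger=X_j,\qquad WX_jW^\dagger=X_{j-1}Z_jX_{j+1},
\]
where factors outside the line are omitted.
For $1\le j<N$ define
\[
R_j=Z_jX_{j+1},\qquad L_j=X_jZ_{j+1}.
\]
These are the well-known \emph{gliders} of the automaton~\cite{GUWZ10}.
The following properties are immediate from the formulas above.

\begin{remark}\label{rem:gliders}
We have $WR_jW^\dagger=R_{j+1}$ for $j\le N-2$, and $WL_jW^\dagger=L_{j-1}$ for $j\ge2$.
The operators $R_i$ and $R_j$ anticommute if $|i-j|=1$ and commute otherwise, and the same holds for $L_i$ and $L_j$.
Every $R_i$ commutes with every $L_j$.
\end{remark}

A token written in terms of the $R_j$ therefore moves one position to the right in each round, and a token written in terms of the $L_j$ moves to the left.
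To write tokens in this way we use the following result.

\begin{theorem}[Maslov and Roetteler~\cite{MR18}]\label{thm:clifford}
Every Clifford unitary on $w$ consecutive qubits is implemented, up to a global phase, by single-qubit gates and $O(w)$ layers of nearest-neighbor CNOT gates.
\end{theorem}

Each such layer is a round conjugated by Hadamard gates.
The next lemma says that all but one of the tokens in an interval fit onto its gliders.

\begin{lemma}\label{lem:encode}
Choose $h$ ``right'' and $h$ ``left'' positions, all distinct, among $p+1,\dots,p+2h+1$.
There is a layered circuit of depth $O(h)$ on this interval that conjugates the operators $X$ and $Z$ of the $i$th right position to
\[
\bar X_i=R_{p+1}R_{p+3}\cdots R_{p+2i-1}\qquad\text{and}\qquad \bar Z_i=R_{p+2i},
\]
and those of the $i$th left position to the same expressions with $L$ in place of $R$.
\end{lemma}
\begin{proof}
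These are Hermitian Pauli operators supported on the interval.
The $\bar X_i$ commute with each other, as do the $\bar Z_i$.
By Remark~\ref{rem:gliders}, $\bar Z_j$ anticommutes with two factors of $\bar X_i$ if $j<i$, with one if $j=i$, and with none if $j>i$.
The same holds for the left operators, and they commute with the right ones.
So the $2h$ pairs satisfy the commutation relations of $2h$ qubits.
Any such family is the image of the standard one under a Clifford unitary, and Theorem~\ref{thm:clifford} applies.
\end{proof}

\section{Conveyors}
\label{sec:conveyors}

Fix positive integers $h$, $w$, and $s$ with $2h\le w\le n$, and put
\[
D=2s,\qquad \Lambda=Dw,\qquad K=\lfloor n/w\rfloor .
\]
Cut the line into \emph{windows} $1,\dots,K$ of $w$ positions each, and attach the remaining $n-Kw<w$ positions to window $K$.
Among the first $w$ positions of each window we designate $h$ \emph{right slots} and $h$ \emph{left slots}, all distinct, and at the same offsets in every window.

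\begin{definition}
A unitary $U$ is a \emph{conveyor} with error $\eta$ if $\|UPU^\dagger-P'\|\le\eta$ in both of the following cases, whenever the two windows exist:
\begin{enumerate}
\item $P$ is $X$ or $Z$ on the $i$th right slot of window $q$, and $P'$ is the same operator on the $i$th right slot of window $q+s$;
\item $P$ is $X$ or $Z$ on the $i$th left slot of window $q$, and $P'$ is the same operator on the $i$th left slot of window $q-s$.
\end{enumerate}
\end{definition}

Nothing is required of the other tokens, or of those that would leave the line.

\subsection{Three constructions}

Each conveyor below acts on the first $N=Kw$ positions, and its inverse is a protocol of the same kind and duration.
The first one leaves a single position per window unused.

\begin{lemma}\label{lem:glider}
If $w=2h+1$, then there is a layered circuit that is a conveyor with error zero and has duration $sw/3+O(w)$.
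\end{lemma}
\begin{proof}
Let $E$ apply the circuit of Lemma~\ref{lem:encode} in every window, and take $U=E^\dagger W^{sw}E$.
By Remark~\ref{rem:gliders}, $W^{sw}$ carries the encoded operators of a right slot of window $q$ to those of the same slot of window $q+s$, since all the gliders involved stay on the line.
Left slots are symmetric.
\end{proof}

Complete reversals give a conveyor of half the speed.

\begin{lemma}\label{lem:brick}
If $w=2h$, then there is a reversal schedule, with reversals of length $w$, that is a conveyor with error zero and has duration at most $2s(w+1)/3$.
\end{lemma}
\begin{proof}
Take the first $h$ positions of a window as right slots, and the last $h$ as left slots.
Reverse the $w$ positions of every window.
Then reverse every interval formed by the second half of one window and the first half of the next.
These two layers move the contents of the right slots one window to the right, and those of the left slots one window to the left, in their original order.
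Repeat them $s$ times.
\end{proof}

The third conveyor has few slots, but it is $\pi$ times faster than the first.
It sends wave packets along a uniform chain, as in~\cite{OL04,Has05}.
Tokens are stored in products of two fermionic operators, so that the state of the rest of the chain does not matter; for related encodings see~\cite{MW09,Yao11}.

\begin{lemma}\label{lem:packet}
If $w=6mh$ and $m$ is at least a suitable absolute constant, then there is a conveyor with error $O(sw/m^3)$ and duration $sw/(3\pi)+O(w)$.
\end{lemma}
\begin{proof}
Let $J=3\pi/4$ and $H=J\sum_{j<N}R_j$, which is an admissible Hamiltonian.
The operators $\gamma_j=Y_1\cdots Y_{j-1}X_j$ pairwise anticommute and satisfy $\gamma_j\gamma_{j+1}=iR_j$.
For a real vector $f$, the operator $\gamma(f)=\sum_jf(j)\gamma_j$ has norm $\|f\|_2$.
Since $-i[H,\gamma_j]=2J(\gamma_{j+1}-\gamma_{j-1})$, where terms outside the line are omitted, we have $e^{-itH}\gamma(f)e^{itH}=\gamma(f_t)$, where
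\begin{equation}\label{eq:wave}
\frac{d}{dt}f_t(j)=2J\bigl(f_t(j-1)-f_t(j+1)\bigr),\qquad f_t(0)=f_t(N+1)=0 .
\end{equation}
This evolution preserves the $\ell_2$ norm.

Fix a nonzero smooth function $g$ that vanishes outside $(0,1)$, and define the unit vectors
\[
f^{\pm}_p(j)=(\pm1)^{j-p}\,c\,g\Bigl(\frac{j-p}{m}\Bigr),\qquad c=\Theta(m^{-1/2}).
\]
By Taylor's theorem, the function $(\pm1)^{j-p}\,c\,g((j-p\mp4Jt)/m)$ satisfies~\eqref{eq:wave} up to a residual of size $O(c/m^3)$ on $O(m)$ positions, as long as its support stays on the line.
The residual has $\ell_2$ norm $O(m^{-3})$.
We integrate it up to time $t=sw/(4J)=sw/(3\pi)$.
As $sw$ is even, this shows that $f^\pm_p$ evolves to within $O(sw/m^3)$ of $f^\pm_{p\pm sw}$.

Now cut the first $w$ positions of each window into $2h$ cells of $3m$ positions.
The first position of each cell is a slot.
For the cell $p+1,\dots,p+3m$ we encode the operators $X$ and $Z$ of its slot as
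\[
i\gamma(f^\pm_p)\gamma(f^\pm_{p+m})\qquad\text{and}\qquad i\gamma(f^\pm_{p+m})\gamma(f^\pm_{p+2m}),
\]
with $+$ for a right slot and $-$ for a left slot.
This takes time $O(m)$ within the cell.
First, Theorem~\ref{thm:clifford} maps $X$ and $Z$ to the anticommuting Pauli operators $i\gamma_{p+1}\gamma_{p+m+1}$ and $i\gamma_{p+m+1}\gamma_{p+2m+1}$, which are supported on the cell.
Second, the gate $e^{i\theta R_j}$ rotates the plane of $\gamma_j,\gamma_{j+1}$ and fixes the other $\gamma$'s.
So $m-1$ such gates in each third of the cell turn its first $\gamma$ into the required packet.

Let $E$ be the product of these encodings.
Then $U=E^\dagger e^{-itH}E$ has the stated properties, because each encoded operator is a product of two packet operators of norm one.
\end{proof}

\subsection{Long swaps}

A \emph{batch} is a set of disjoint swaps, each between a token of some window $q$ and a token of window $q+D$, with at most $h$ swaps for each $q$.
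A batch moves tokens a distance of about $\Lambda$, and the following lemma shows that it can be done at the speed of the conveyor.

\begin{lemma}\label{lem:batch}
Given a conveyor $U$ with error $\eta$, such that $U$ and $U^\dagger$ have duration $\tau$, any batch can be performed in time $2\tau+O(w)$ with error $O(\eta)$ per swap.
Apart from $U$ and $U^\dagger$, the protocol uses only adjacent swaps.
\end{lemma}
\begin{proof}
Permute the tokens within each window so that the $i$th swap between windows $q$ and $q+D$ involves the $i$th right slot of window $q$ and the $i$th left slot of window $q+D$.
Apply $U$.
For each swap of the batch, exchange the $i$th right and $i$th left slots of the middle window $q+s$.
These exchanges are disjoint.
Apply $U^\dagger$, and undo the initial permutation.
By Remark~\ref{rem:local}, everything except $U$ and $U^\dagger$ takes time $O(w)$.

Recall that $\SWAP=\frac12(I+X\otimes X+Y\otimes Y+Z\otimes Z)$ and $Y=iXZ$.
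Hence, if $S'$ is one of the exchanges in a middle window and $S$ is the corresponding long swap, then $\|U^\dagger S'U-S\|=O(\eta)$.
Conjugation by $U$ respects products, so the errors add over the batch.
\end{proof}

\section{Sorting by long swaps}
\label{sec:sorting}

We now choose the batches.
For $1\le c\le D$, \emph{lane} $c$ consists of the windows $c,c+D,c+2D,\dots$, so that a batch never moves a token out of its lane.
\emph{Block} $i$ consists of the windows numbered $(i-1)D+1$ to $iD$ that exist, and so the $i$th window of a lane lies in block $i$.
The last block, which contains window $K$, is the \emph{tail}.
It has fewer than $\Lambda+w$ positions.
Every other block is \emph{full}, with $D$ windows of exactly $w$ positions.

\subsection{Extremal tokens}

Each batch looks only at the tokens with the most extreme destinations.

\begin{definition}
A \emph{step} is the following batch.
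For every $q\le K-D$ and every $j\le h$, compare the token with the $j$th largest destination in window $q$ to the token with the $j$th smallest destination in window $q+D$, and swap them if the first destination is larger.
\end{definition}

The swaps are disjoint since $2h\le w$.
To analyze the steps we fix a threshold $y$ and a lane.
\emph{Cut} $i$ lies between the $i$th and $(i+1)$st windows of the lane.
Let $\alpha_i$ be the number of high tokens of the lane to the left of this cut, and $\beta_i$ the number of low tokens of the lane to its right.
The cut is \emph{open} if $\alpha_i,\beta_i\ge1$.
With $\lambda=w/h\ge2$, its \emph{weight} is $\Psi(\alpha_i,\beta_i)$, where
\[
\Psi(\alpha,\beta)=|\alpha-\beta|+\lambda\min(\alpha,\beta)=\max(\alpha,\beta)+(\lambda-1)\min(\alpha,\beta).
\]
The first term accounts for the distance that tokens must travel, and the second for the time that they must wait for a slot.

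\begin{lemma}\label{lem:step}
If every open cut has weight at most $\Psi_0$, then no cut is open after $\lceil\Psi_0/w\rceil$ steps.
\end{lemma}
\begin{proof}
We show that if cut $i$ is open after a step, then its weight is at most $\Psi^*-w$, where $\Psi^*$ is the largest weight of an open cut before the step.
This suffices because open cuts have positive weight.

Number the windows along the lane.
The step exchanges a high token of window $i$ with a low token of window $i+1$ exactly
\[
f=\min(h,\ \text{high tokens in window }i,\ \text{low tokens in window }i+1)
\]
times.
All its other swaps across cut $i$ exchange tokens of the same kind.
So the new pair for this cut is $(\alpha_i-f,\beta_i-f)$, and we consider which term attains the minimum.

If $f=h$, then the cut was open before, and its weight drops by $\lambda h=w$.

If $f$ is the number of high tokens in window $i$, then $\alpha_i-f\ge1$ forces $i\ge2$.
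Window $i$ holds exactly $w$ tokens, so the new pair is $(\alpha_{i-1},\beta_{i-1}-w)$.
Both entries are positive, so cut $i-1$ was open.
Since $\lambda\ge2$, lowering one argument of $\Psi$ by $w$ lowers $\Psi$ by at least $w$.

If $f$ is the number of low tokens in window $i+1$, then $\beta_i-f\ge1$ shows that this window is not the last of the lane, and so it holds exactly $w$ tokens.
The new pair is $(\alpha_{i+1}-w,\beta_{i+1})$, and we conclude as before using cut $i+1$.
\end{proof}

\subsection{Balancing the lanes}

Sorting each lane is useful only if the lanes hold similar tokens.
We arrange this as in columnsort~\cite{Lei85}.
To \emph{deal} a full block, rank its tokens by destination and distribute them cyclically among its $D$ windows.
From now on we assume that
\begin{equation}\label{eq:cond}
2\Delta/\Lambda+2\le w .
\end{equation}

\begin{lemma}\label{lem:deal}
Deal every full block, and fix a threshold $y$ and a lane.
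The number $z$ of low tokens in the lane satisfies $|z-y/D|\le3w$.
For every cut $i$ of the lane, with $a=a(i\Lambda,y)$ and $b=b(i\Lambda,y)$, we have $\alpha_i\le a$, $\beta_i\le b$, and
\[
|\alpha_i-a/D|+|\beta_i-b/D|\le3w .
\]
\end{lemma}
\begin{proof}
Dealing does not change the contents of any block, so $\alpha_i\le a$ and $\beta_i\le b$.
We compare, block by block, the number of low (or high) tokens in the lane with a $1/D$ share of those in the block.

For a full block the difference is less than one, and it is zero unless the block contains tokens of both kinds.
By Lemma~\ref{lem:span}, a block with both kinds meets the interval $(y-\Delta,y+\Delta)$.
There are at most $2\Delta/\Lambda+2\le w$ such full blocks.
For the tail, both quantities lie in $[0,2w]$.
Summing over the blocks gives both inequalities.
\end{proof}

Once the lanes are sorted, every token is close to its destination.

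\begin{lemma}\label{lem:close}
Suppose that after dealing and some number of steps, no cut is open for any lane and any threshold.
Then every token is within $5\Lambda$ positions of its destination.
\end{lemma}
\begin{proof}
Consider a token with destination $e$ in the $i$th window of its lane.
Its position $p$ satisfies $(i-1)\Lambda<p\le i\Lambda+w$.
The steps do not change the number $z$ of Lemma~\ref{lem:deal}.

For $y=e$ the token is low, so the first $i-1$ windows of the lane hold only low tokens.
Thus $(i-1)w<z\le e/D+3w$, which gives $p<e+5\Lambda$.

For $y=e-1$ the token is high, so all low tokens of the lane lie in its first $i$ windows.
These hold fewer than $(i+1)w$ tokens.
Thus $(e-1)/D-3w\le z<(i+1)w$, which gives $p>e-5\Lambda$.
\end{proof}

The remaining disorder is removed by a standard pair of local sorts.

\begin{lemma}\label{lem:clean}
If every token is within $\delta$ positions of its destination, then adjacent swaps complete the routing in time $8\delta$.
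\end{lemma}
\begin{proof}
Sort the intervals between consecutive multiples of $4\delta$, and then sort the intervals obtained by shifting these by $2\delta$.
Fix a threshold $y$.
Initially the tokens to the left of $(y-\delta,y+\delta]$ are low, and those to its right are high.
If this range lies within one interval of the first phase, then that phase puts all low tokens before all high ones.
Otherwise it contains one boundary between such intervals.
The first phase then leaves at most $2\delta$ high tokens just left of this boundary, and at most $2\delta$ low tokens just right of it, and the second phase orders them.
Since this holds for every $y$, the tokens end up sorted.
\end{proof}

\section{The algorithm}
\label{sec:algorithm}

Algorithm~\ref{alg:route} puts the pieces together.
All of its decisions depend only on $\sigma$, and are computed classically in advance.
By Lemmas~\ref{lem:step}, \ref{lem:close}, and~\ref{lem:clean}, it routes $\sigma$ provided that \eqref{eq:cond} holds and that $tw$ is at least the weight of every cut that is open after dealing.
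Dealing and the final sorts take time $O(\Lambda)$.
With a conveyor of duration $\tau$, the total time is therefore
\begin{equation}\label{eq:time}
t\,\bigl(2\tau+O(w)\bigr)+O(\Lambda).
\end{equation}

\begin{algorithm}[ht]
\caption{Route $\sigma$ with $t$ steps, using a conveyor $U$.}
\label{alg:route}
\begin{algorithmic}[0]
\Procedure{Route}{$\sigma,U,t$}
  \If{$n>5\Lambda$}
    \State deal every full block \Comment{Lemma~\ref{lem:deal}}
    \For{$t$ iterations} \Comment{Lemma~\ref{lem:step}}
      \State $B\gets$ the swaps of a step on the current arrangement
      \State \Call{LongSwaps}{$B,U$}
    \EndFor
  \EndIf
  \State sort locally, with $\delta=5\Lambda$ \Comment{Lemma~\ref{lem:clean}}
\EndProcedure
\Statex
\Procedure{LongSwaps}{$B,U$} \Comment{Lemma~\ref{lem:batch}}
  \State move the tokens of $B$ into slots, within their windows
  \State apply $U$
  \State exchange each pair in its middle window
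  \State apply $U^\dagger$
  \State undo the moves within the windows
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Upper bounds in Theorems~\ref{thm:main} and~\ref{thm:rev}]
Take $h=s=\lceil\Delta^{1/3}\rceil\ge2$, and let $w$ be $2h+1$ or $2h$.
Then $4h^2\le\Lambda=O(\Delta^{2/3})$, and \eqref{eq:cond} holds because $2\Delta/\Lambda+2\le h/2+2\le w$.
If a cut is open after dealing, then $a,b\ge1$ in Lemma~\ref{lem:deal}, so $a+b\le\Delta$.
The weight of the cut is then at most
\[
\frac{\lambda}{2}(\alpha_i+\beta_i)\le\frac{w}{2h}\Bigl(\frac{\Delta}{D}+3w\Bigr),
\]
and some $t\le\Delta/(2hD)+5$ suffices.

With $w=2h+1$ and Lemma~\ref{lem:glider}, the algorithm is a layered circuit and $2\tau=\Lambda/3+O(w)$.
By~\eqref{eq:time} its duration is at most
\[
\frac{\Delta w}{6h}+O\Bigl(\frac{\Delta}{h}+\Lambda\Bigr)=\frac{\Delta}{3}+O(\Delta^{2/3}),
\]
so its depth is $\Delta+O(\Delta^{2/3})$.
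The bound in terms of $\rt(\sigma)$ follows from Lemma~\ref{lem:span}.

With $w=2h$ and Lemma~\ref{lem:brick}, the algorithm is a reversal schedule with reversals of length at most $w$.
Now $2\tau\le2\Lambda/3+O(w)$, and the duration is at most $2\Delta/3+O(\Delta^{2/3})$.
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:sparse}]
Since $k=o(\sqrt n)$, we can choose $m$ with $m/\sqrt n\to\infty$ and $mk=o(n)$.
Take $h=k$ and $w=6mh$, and let $s\to\infty$ slowly enough that $\Lambda=o(n)$.
Condition~\eqref{eq:cond} holds for large $n$, because $2\Delta/\Lambda\le n/w=o(w)$.

Consider a pair $(x,y)$ with $a,b\ge1$.
If $x\le y$, then every token counted by $a$ moves by more than $y-x$.
If $x\ge y$, then every token counted by $b$ moves by more than $x-y$.
In both cases $\min(a,b)\le k$ and $|a-b|=|x-y|\le d$.
By Lemma~\ref{lem:deal}, a cut that is open after dealing has weight at most $d/D+3w+\lambda k=d/D+4w$.
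So $t=\lceil d/\Lambda\rceil+4$ suffices.

With Lemma~\ref{lem:packet} we have $2\tau=\Lambda/(3\pi)+O(w)$, and the duration is at most $d/(3\pi)+O(n/D+\Lambda)=d/(3\pi)+o(n)$.
There are $O(n/\Lambda)$ steps, each with at most $hK\le n/m$ swaps, and each swap contributes an error of $O(\Lambda/m^3)$.
The total error is $O(n^2/m^4)=o(1)$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

The bound for layered circuits is a minimal-cut argument, of the kind used for CNOT circuits in~\cite{KMS07} and for entanglement growth in~\cite{NRVH17}.
The point is that a cut can move sideways through a round at no extra cost.

\begin{proof}[Lower bound in Theorem~\ref{thm:main}]
For an operator $A$, arrange its entries $\langle u|A|v\rangle$ in a matrix with rows indexed by $(v_1,\dots,v_x,u_1,\dots,u_y)$ and columns indexed by the remaining bits.
Let $\rk_{x,y}(A)$ be the rank of this matrix.
Expanding both factors into rank-one terms gives
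\[
\rk_{x,z}(BA)\le\rk_{x,y}(A)\,\rk_{y,z}(B).
\]
A product of single-qubit gates has $\rk_{x,x}=1$.
The operator $P_\sigma$ has $\rk_{x,y}=2^{a+b}$, with a factor of two for each token that enters on one side and leaves on the other.
In particular, the identity has $\rk_{x,y}=2^{|x-y|}$.

A round has $\rk_{x,y}\le2$ whenever $|x-y|\le1$.
Indeed, its entries vanish unless $u=v$, where they have the form $\prod_j\varphi_j(v_j,v_{j+1})$.
Once the bit at position $\max(x,y)$ is fixed, each entry is a function of the row times a function of the column.

Now move the cut from $x$ toward $y$ by one position per round, and cover any remaining distance with the identity.
A circuit of depth $T$ then has $\rk_{x,y}\le2^{\max(T,|x-y|)}$.
If it routes $\sigma$ and $a,b\ge1$, then $\max(T,|x-y|)\ge a+b\ge|x-y|+2$, and so $T\ge a+b$.
\end{proof}

For short reversals we count the traffic near the middle of the line.

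\begin{proof}[Lower bound in Theorem~\ref{thm:rev}]
Suppose that a schedule of duration $T$, with reversals of length at most $\ell=o(n)$, routes $\sigma(i)=n+1-i$.
Let $r=\lceil\sqrt{n\ell}\,\rceil$.
There are at least $2r$ cuts $x$ with $|x-n/2|\le r$, and at least $n-2r$ tokens must cross each of them.
The reversals that straddle these cuts lie within a fixed interval of $2r+2\ell$ positions.
A reversal of length $j$ moves its tokens a total distance of at most $j^2/2$, while occupying $j$ positions for time at least $j/3$.
Hence
\[
\tfrac32\,T\,(2r+2\ell)\ge2r(n-2r).
\]
Since $\ell=o(r)$ and $r=o(n)$, this gives $T\ge(2/3-o(1))n$.
\end{proof}

The last bound is a light cone in the Frobenius norm.
The method is known~\cite{Tran20}, and we include the proof because the constant matters.

\begin{proof}[Lower bound in Theorem~\ref{thm:sparse}]
By symmetry assume that $\sigma(i)=i+d$.
Let $V(t)$ be the unitary of a protocol with duration $T$ and error $\varepsilon$, and put $O(t)=V(t)X_iV(t)^\dagger$.
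We use the inner product $\langle A,B\rangle=2^{-n}\operatorname{tr}(A^\dagger B)$ and its norm $\|\cdot\|_F$.
Write $O=\sum_jO_j$, where $O_j$ collects the Pauli strings whose rightmost non-identity factor is at position $j$.
Then $\sum_j\|O_j\|_F^2=1$.

The quantity $M_c=\sum_{j>c}\|O_j\|_F^2$ is unaffected by single-qubit gates, and by every term of the Hamiltonian except $H_c$.
This term commutes with $O_j$ for $j<c$, and it preserves the rightmost position of strings that extend beyond $c+1$.
Therefore
\[
\Bigl|\frac{dM_c}{dt}\Bigr|=2\,\bigl|\langle O_{c+1},[H_c,O_c]\rangle\bigr|\le4\|H_c\|\,\|O_c\|_F\|O_{c+1}\|_F\le3\pi\,\|O_c\|_F\|O_{c+1}\|_F .
\]
By the Cauchy--Schwarz inequality, the mean position $\sum_jj\|O_j\|_F^2=\sum_{c\ge0}M_c$ changes at rate at most $3\pi$.
It starts at $i$.
At the end $\|O-X_{i+d}\|_F\le2\varepsilon$, so it is at least $(1-4\varepsilon^2)(i+d)$.
Thus $3\pi T\ge d-4\varepsilon^2n$.
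\end{proof}

\section{Conclusion}

The reversal is not a special permutation: on a line of qubits, every permutation enjoys the same threefold speedup over swaps.
Two observations were needed.
The gliders of Raussendorf's automaton can carry all but a vanishing fraction of the tokens, and a sorting rule that compares only extremal tokens loses nothing to leading order.
The improvement passes to product graphs through the three-phase method of~\cite{ACG94}.
For example, an $n\times n$ grid can be routed in time $n+O(n^{2/3})$.

We have not determined the worst-case constant for unrestricted Hamiltonians.
It lies between about $0.22$, from the bound of~\cite{BSGC22}, and $1/3$, so any improvement of our leading constant would in particular give a faster reversal.
For reversal schedules that may use reversals of linear length, the constant lies between $1/3$ and $2/3$, and it also remains open.

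\begin{thebibliography}{99}

\bibitem{ACG94}
N.~Alon, F.~R.~K. Chung, and R.~L. Graham.
Routing permutations on graphs via matchings.
\emph{SIAM J. Discrete Math.}, 7(3):513--530, 1994.

\bibitem{BCGKSS21}
A.~Bapat, A.~M. Childs, A.~V. Gorshkov, S.~King, E.~Schoute, and H.~Shastri.
Quantum routing with fast reversals.
\emph{Quantum}, 5:533, 2021. arXiv:2103.03264.

\bibitem{BSGC22}
A.~Bapat, E.~Schoute, A.~V. Gorshkov, and A.~M. Childs.
Nearly optimal time-independent reversal of a spin chain.
\emph{Phys. Rev. Research}, 4:L012023, 2022.

\bibitem{FT06}
J.~Fitzsimons and J.~Twamley.
Globally controlled quantum wires for perfect qubit transport, mirroring, and computing.
\emph{Phys. Rev. Lett.}, 97:090502, 2006.

\bibitem{GUWZ10}
J.~G\"utschow, S.~Uphoff, R.~F. Werner, and Z.~Zimbor\'as.
Time asymptotics and entanglement generation of Clifford quantum cellular automata.
\emph{J. Math. Phys.}, 51:015203, 2010.

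\bibitem{Hab72}
A.~N. Habermann.
Parallel neighbor-sort (or the glory of the induction principle).
Technical report, Carnegie Mellon University, 1972.

\bibitem{Has05}
H.~L. Haselgrove.
Optimal state encoding for quantum walks and quantum communication over spin systems.
\emph{Phys. Rev. A}, 72:062326, 2005.

\bibitem{KMS07}
S.~A. Kutin, D.~P. Moulton, and L.~M. Smithline.
Computation at a distance.
\emph{Chicago J. Theoret. Comput. Sci.}, 2007.

\bibitem{Lei85}
T.~Leighton.
Tight bounds on the complexity of parallel sorting.
\emph{IEEE Trans. Comput.}, C-34(4):344--354, 1985.

\bibitem{MW09}
M.~Markiewicz and M.~Wie\'sniak.
Perfect state transfer without state initialization and remote collaboration.
\emph{Phys. Rev. A}, 79:054304, 2009.

\bibitem{MR18}
D.~Maslov and M.~Roetteler.
Shorter stabilizer circuits via Bruhat decomposition and quantum circuit transformations.
\emph{IEEE Trans. Inform. Theory}, 64(7):4729--4738, 2018.

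\bibitem{NRVH17}
A.~Nahum, J.~Ruhman, S.~Vijay, and J.~Haah.
Quantum entanglement growth under random unitary dynamics.
\emph{Phys. Rev. X}, 7:031016, 2017.

\bibitem{OL04}
T.~J. Osborne and N.~Linden.
Propagation of quantum information through a spin system.
\emph{Phys. Rev. A}, 69:052315, 2004.

\bibitem{Rau05}
R.~Raussendorf.
Quantum computation via translation-invariant operations on a chain of qubits.
\emph{Phys. Rev. A}, 72:052301, 2005.

\bibitem{Tran20}
M.~C. Tran, C.-F. Chen, A.~Ehrenberg, A.~Y. Guo, A.~Deshpande, Y.~Hong, Z.-X. Gong, A.~V. Gorshkov, and A.~Lucas.
Hierarchy of linear light cones with long-range interactions.
\emph{Phys. Rev. X}, 10:031009, 2020.

\bibitem{VHC02}
G.~Vidal, K.~Hammerer, and J.~I. Cirac.
Interaction cost of nonlocal gates.
\emph{Phys. Rev. Lett.}, 88:237902, 2002.

\bibitem{Yao11}
N.~Y. Yao, L.~Jiang, A.~V. Gorshkov, Z.-X. Gong, A.~Zhai, L.-M. Duan, and M.~D. Lukin.
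Robust quantum state transfer in random unpolarized spin chains.
\emph{Phys. Rev. Lett.}, 106:040505, 2011.

\end{thebibliography}

\end{document}
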